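\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The spheroid law by monotonicity]{A short proof of the spheroid law\\ for an anisotropic nonlocal energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the energy on probability measures in $\R^n$, $n\geq3$, with interaction kernel
$|x|^{2-n}+\alpha x_1^2|x|^{-n}$ and quadratic confinement. Carrillo, Mateu, Mora, Rondi, Scardia and Verdera showed that for $\alpha\in(-1,n-2]$ its only minimiser is the uniform measure on a spheroid, prolate if $\alpha<0$ and oblate if $\alpha>0$. We give a short, self-contained proof, valid in every dimension and up to the endpoint $\alpha=n-2$. The kernel is a derivative of the Coulomb kernel with respect to the metric of the ambient space, and the Euler-Lagrange inequality follows from a monotonicity that can be read off the classical formula for the potential of an ellipsoid. The anisotropic potential is never computed outside the spheroid.

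\bigskip
\noindent\textbf{AMS 2010 Mathematics Subject Classification:} 31A15 (primary); 49K20 (secondary).

\medskip
\noindent\textbf{Keywords:} anisotropic interactions; equilibrium measure; potential of an ellipsoid.
\end{abstract}

\maketitle

\section{Introduction}

A Coulomb gas in a quadratic confinement fills a ball uniformly. If the repulsion depends on the direction, as it does for edge dislocations in a metal, symmetry no longer determines the shape of the equilibrium. The first explicit results for such interactions were obtained in the plane, where the minimiser is the semi-circle law for the dislocation kernel \cite{MRS}, and the uniform measure on an ellipse when the anisotropy is weaker \cite{ellipse}.

This paper concerns the corresponding problem in dimension $n\geq3$. For $\mu$ in the set $\mathcal P(\R^n)$ of probability measures, let
\begin{equation}\label{energy}
I_\alpha(\mu):=\iint_{\R^n\times\R^n}W_\alpha(x-y)\,d\mu(x)\,d\mu(y)+\int_{\R^n}|x|^2\,d\mu(x),
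\qquad
W_\alpha(x):=\frac1{|x|^{n-2}}+\alpha\frac{x_1^2}{|x|^n},
\end{equation}
with $W_\alpha(0):=+\infty$. Carrillo, Mateu, Mora, Rondi, Scardia and Verdera \cite{spheroid} proved that, for $\alpha\in(-1,n-2]$, the only minimiser of $I_\alpha$ is the uniform probability measure on a non-degenerate spheroid. Our purpose is to give a simpler proof of this result, which is stated in full as Theorem~\ref{main}.

\subsection{The approach and its relation to earlier work}
The proof in \cite{spheroid} evaluates the potential of a spheroid at every point. Its anisotropic part is obtained from the Coulomb potential by one differentiation inside the spheroid and by a different one outside. The Euler-Lagrange inequality is then checked by computations in oblate and in prolate spheroidal coordinates.

The later arguments that we know of do not cover the whole statement. The maximum-principle proofs in \cite{maxpr,short} are two-dimensional, as is \cite{CS2}, while \cite{stab} deals with small perturbations of the Coulomb kernel. Large classes of anisotropies are treated for $n=3$ in \cite{CS3,3D}. The Fourier representation of the potential used in \cite{3D} is extended in \cite{Riesz} by means of Bessel and hypergeometric functions. For the Coulomb homogeneity, the main theorem of \cite{Riesz} requires $n\leq7$ and a strictly positive Fourier transform, which excludes $\alpha=n-2$.

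Like \cite{spheroid}, we differentiate the Coulomb potential of an ellipsoid with respect to a parameter. However, we keep the ellipsoid fixed and deform the Laplacian. Set
\begin{equation}\label{Q}
Q:=\diag(q_1,\dots,q_n),\qquad q_1:=1-\frac{\alpha}{n-2},\qquad q_2=\dots=q_n:=1+\frac{\alpha}{n-2},
\end{equation}
so that $q_1\geq0$ and $q_2>0$ for $\alpha\in(-1,n-2]$. Since $\tr Q=n+\alpha$ and $(n-2)\,Qx\cdot x=(n-2+\alpha)|x|^2-2\alpha x_1^2$, we have
\begin{equation}\label{WQ}
2W_\alpha(x)=\frac{\tr Q}{|x|^{n-2}}-(n-2)\frac{Qx\cdot x}{|x|^n}\qquad\text{for }x\neq0.
\end{equation}
This says that $-W_\alpha$ is the derivative at $\e=0$ of the Coulomb kernel of the operator $\sum_i(1+\e q_i)\partial_i^2$. For the latter kernel, the potential of an ellipsoid is a quadratic polynomial plus a remainder that vanishes on the ellipsoid. The key observation is that \emph{the remainder is non-increasing in $\e$}, simply because $q_i\geq0$. Hence the $W_\alpha$-potential of every ellipsoid equals a quadratic polynomial inside and lies above it outside (Proposition~\ref{key}). This replaces the entire exterior analysis of \cite{spheroid}.

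The other two parts of the proof are shorter as well. The aspect ratio is found by the intermediate value theorem, as in \cite{spheroid}, but the coefficients of the polynomial now have positive integrands, and rough bounds suffice. Minimality follows from the usual convexity argument, as in \cite{MRS,spheroid}. Here we use the classical device of writing a kernel as a superposition of Gaussians (see \cite{Sch}), which reduces positive definiteness to Fubini's theorem. No regularisation is needed, nor do we have to show beforehand that a minimiser exists or has compact support.

Throughout the paper $n\geq3$ and $\alpha\in(-1,n-2]$.

\section{Sufficiency of the Euler-Lagrange conditions}

We first show that it is enough to exhibit one solution of the Euler-Lagrange conditions.

\begin{prop}\label{suff}
Let $\mu\in\mathcal P(\R^n)$ have a bounded density and compact support. Assume that, for some $C_\alpha\in\R$,
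\begin{align}
(W_\alpha\ast\mu)(x)+\frac{|x|^2}2&=C_\alpha\quad\text{for every }x\in\supp\mu,\label{EL1}\\
(W_\alpha\ast\mu)(x)+\frac{|x|^2}2&\geq C_\alpha\quad\text{for every }x\in\R^n.\label{EL2}
\end{align}
Then $I_\alpha(\mu)<I_\alpha(\nu)$ for every $\nu\in\mathcal P(\R^n)$ with $\nu\neq\mu$.
\end{prop}

\begin{proof}
\textit{Step~1: Expansion of the energy.}
Since $\alpha>-1$, the kernel $W_\alpha$ lies between two positive multiples of $W_0$. The function $W_0\ast\mu$ is bounded, so $I_\alpha(\mu)$ is finite, and we may assume that $I_\alpha(\nu)$ is finite too. Then $\sigma:=\nu-\mu$ satisfies
\begin{equation}\label{finite}
\iint W_0(x-y)\,d|\sigma|(x)\,d|\sigma|(y)<+\infty,
\end{equation}
because $|\sigma|\leq\mu+\nu$. We can therefore expand
$$
I_\alpha(\nu)-I_\alpha(\mu)=2\int\Big(W_\alpha\ast\mu+\frac{|x|^2}2\Big)\,d\sigma+\iint W_\alpha(x-y)\,d\sigma(x)\,d\sigma(y).
$$
The first term on the right is non-negative by \eqref{EL1}--\eqref{EL2}.\smallskip

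\noindent\textit{Step~2: The second term is positive.}
Let $\gamma$ be the standard Gaussian measure on $\R^n$. Applying $-\sum_jq_j\partial_j^2$ to the identity $e^{-|x|^2/2}=\int e^{i\xi\cdot x}\,d\gamma(\xi)$ gives
$$
h(x):=(\tr Q-Qx\cdot x)\,e^{-|x|^2/2}=\int(Q\xi\cdot\xi)\,e^{i\xi\cdot x}\,d\gamma(\xi).
$$
Put $c_n:=\int_0^\infty r^{n-3}e^{-r^2/2}\,dr$, so that $\int_0^\infty r^{n-1}e^{-r^2/2}\,dr=(n-2)c_n$. By scaling and \eqref{WQ}, for $x\neq0$,
$$
\int_0^\infty h(rx)\,r^{n-3}\,dr=2c_nW_\alpha(x),\qquad\int_0^\infty|h(rx)|\,r^{n-3}\,dr\leq C\,W_0(x).
$$
By \eqref{finite}, the diagonal $\{x=y\}$ is $|\sigma|\otimes|\sigma|$-negligible and Fubini's theorem applies. With $\widehat\sigma(\xi):=\int e^{i\xi\cdot x}\,d\sigma(x)$ we obtain
$$
2c_n\iint W_\alpha(x-y)\,d\sigma(x)\,d\sigma(y)=\int_0^\infty\!\!\int(Q\xi\cdot\xi)\,|\widehat\sigma(r\xi)|^2\,d\gamma(\xi)\,r^{n-3}\,dr.
$$
This is strictly positive, since $\widehat\sigma$ is continuous and not identically zero, and $Q\xi\cdot\xi>0$ off the $\xi_1$-axis.
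\end{proof}

\section{Minimality of spheroids}

For $a,b>0$ we set
$$
\Omega(a,b):=\Big\{x\in\R^n:\ \frac{x_1^2}{a^2}+\frac{x_2^2+\dots+x_n^2}{b^2}\leq1\Big\}.
$$

\begin{theorem}[{\cite[Theorem~3.1]{spheroid}}]\label{main}
For every $n\geq3$ and $\alpha\in(-1,n-2]$ the energy $I_\alpha$ has exactly one minimiser in $\mathcal P(\R^n)$, namely
$$
\mu_\alpha=\frac{\chi_{\Omega(a,b)}}{|\Omega(a,b)|}\qquad\text{for suitable }a=a(\alpha)>0,\ b=b(\alpha)>0.
$$
This measure satisfies \eqref{EL1}--\eqref{EL2} with\footnote{In the arXiv version of \cite{spheroid} the constant is printed with $2I_\alpha(\mu_\alpha)$ in place of $I_\alpha(\mu_\alpha)$. With the normalisation \eqref{energy}, integration of \eqref{EL1} forces the value given here.}
$C_\alpha=I_\alpha(\mu_\alpha)-\frac12\int|x|^2\,d\mu_\alpha$. The spheroid is prolate $(a>b)$ if $\alpha<0$, a ball if $\alpha=0$, and oblate $(a<b)$ if $\alpha>0$.
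\end{theorem}

In Section~\ref{s:coulomb} we recall the Coulomb potential of an ellipsoid, and in Section~\ref{s:aniso} we deduce what we need about the anisotropic one. The semi-axes are chosen in Section~\ref{s:axes}.

\subsection{The Coulomb potential of an ellipsoid}\label{s:coulomb}
For $A=\diag(A_1,\dots,A_n)$ with all $A_i>0$, let
$$
F(x,A):=\frac1{\sqrt{A_1\cdots A_n}}\Big(1-\sum_{i=1}^n\frac{x_i^2}{A_i}\Big),\qquad
E_A:=\{x:\ F(x,A)\geq0\},\qquad\nu_A:=\frac{\chi_{E_A}}{|E_A|}.
$$
We write $F^\pm:=\max\{\pm F,0\}$, $D(s):=\prod_i(A_i+s)^{1/2}$ and $\kappa:=n(n-2)/4$. The classical formula for the potential of a homogeneous ellipsoid (see \cite{DF,Kel}) reads
\begin{equation}\label{classical}
(W_0\ast\nu_A)(x)=\kappa\int_0^\infty F^+(x,A+s\,\Id)\,ds\qquad\text{for every }x\in\R^n.
\end{equation}

For completeness we include its standard verification, which goes back to Dirichlet. Call $U(x)$ the integral in \eqref{classical}. Then $U(x)=\int_{\lambda(x)}^\infty F(x,A+s\,\Id)\,ds$, where the continuous function $\lambda\geq0$ vanishes on $E_A$ and is defined by $\sum_ix_i^2/(A_i+\lambda)=1$ outside $E_A$. Since $\sum_i(A_i+s)^{-1}/D=-2(1/D)'$, away from $\partial E_A$ we have
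$$
\partial_iU=-2x_i\int_\lambda^\infty\frac{ds}{(A_i+s)D(s)},\qquad
\Delta U=\frac2{D(\lambda)}\Big(-2+\sum_{i=1}^n\frac{x_i\,\partial_i\lambda}{A_i+\lambda}\Big).
$$
The last sum is $0$ inside $E_A$. Outside $E_A$ it is $2$, because there
$\partial_i\lambda=\frac{2x_i}{A_i+\lambda}\big(\sum_j\frac{x_j^2}{(A_j+\lambda)^2}\big)^{-1}$.
As $U$ and $\nabla U$ are continuous across $\partial E_A$, it follows that $-\Delta U=4\omega_n\nu_A$ in the sense of distributions, where $\omega_n$ is the volume of the unit ball. Since $-\Delta W_0=4\kappa\omega_n\delta_0$, the function $W_0\ast\nu_A-\kappa U$ is harmonic. It tends to $0$ at infinity, so it vanishes identically.

\subsection{The anisotropic potential of an ellipsoid}\label{s:aniso}
The next proposition is the main step of the proof. It deals with both Euler-Lagrange conditions at once.

\begin{prop}\label{key}
For every $A$ as above there is a constant $c(A)$ such that
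\begin{equation}\label{above}
(W_\alpha\ast\nu_A)(x)\geq c(A)-\frac12\sum_{i=1}^np_i(A)\,x_i^2\qquad\text{for every }x\in\R^n,
\end{equation}
with equality for $x\in E_A$, where
\begin{equation}\label{pi}
p_i(A):=\kappa\int_0^\infty\Big(\frac{2q_i}{A_i+s}+\sum_{j=1}^n\frac{q_j}{A_j+s}\Big)\frac{s\,ds}{(A_i+s)D(s)}>0.
\end{equation}
\end{prop}

\begin{proof}
\textit{Step~1: Deformation of the Coulomb kernel.}
For $\e\in[0,1]$ let
$$
M_\e:=\Id+\e Q,\qquad K_\e(x):=(\det M_\e)^{-1/2}\,W_0(M_\e^{-1/2}x).
$$
By \eqref{WQ} we have $\partial_\e K_\e|_{\e=0}=-W_\alpha$ away from the origin. Now fix $x\in\R^n$. A linear change of variables gives
$(K_\e\ast\nu_A)(x)=(\det M_\e)^{-1/2}(W_0\ast\nu_{M_\e^{-1}A})(M_\e^{-1/2}x)$. Hence, by \eqref{classical} and $F^+=F+F^-$,
\begin{equation}\label{split}
(K_\e\ast\nu_A)(x)=\kappa\int_0^\infty F(x,A+sM_\e)\,ds+\kappa\int_0^\infty F^-(x,A+sM_\e)\,ds=:P(\e)+R(\e).
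\end{equation}

\noindent\textit{Step~2: Monotonicity of the remainder.}
The function
$$
F^-(x,A)=\frac1{\sqrt{A_1\cdots A_n}}\Big(\sum_{i=1}^n\frac{x_i^2}{A_i}-1\Big)^+
$$
is a product of two non-negative factors, both non-increasing in every $A_i$. Since $q_i\geq0$, the function $R$ is non-increasing in $\e$. Moreover, $R\equiv0$ if $x\in E_A$, because $E_A\subset E_{A+sM_\e}$.\smallskip

\noindent\textit{Step~3: Differentiation.}
Uniformly in $\e\in[0,1]$ we have $|\partial_\e K_\e|\leq CW_0$ and $|\partial_\e F(x,A+sM_\e)|\leq C(1+s)^{-n/2}$, with $C$ depending on $x$, $A$ and $Q$. Thus $(K_\e\ast\nu_A)(x)$ and $P(\e)$ can be differentiated under the integral sign, and their difference $R$ is differentiable too. Taking right derivatives at $\e=0$ in \eqref{split}, we find by Step~2 that
$$
(W_\alpha\ast\nu_A)(x)=-P'(0)-R'(0)\geq-P'(0),
$$
with equality if $x\in E_A$. Finally,
$$
-P'(0)=\kappa\int_0^\infty\bigg[\frac12\Big(\sum_{j=1}^n\frac{q_j}{A_j+s}\Big)\Big(1-\sum_{i=1}^n\frac{x_i^2}{A_i+s}\Big)-\sum_{i=1}^n\frac{q_ix_i^2}{(A_i+s)^2}\bigg]\frac{s\,ds}{D(s)},
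$$
which has the form of the right-hand side of \eqref{above}.
\end{proof}

\begin{remark}
For $\e=0$, the splitting \eqref{split} expresses the well-known fact that ellipsoids are coincidence sets of global solutions of the obstacle problem (see \cite{EFW} for its history). A positive part plays a similar role in the three-dimensional Fourier representation of \cite{3D}. What we use here is the monotonicity of $R$, rather than its sign.
\end{remark}

\subsection{The choice of the semi-axes}\label{s:axes}
It only remains to make all the coefficients $p_i$ equal to~$1$.

\begin{proof}[Proof of Theorem~\ref{main}]
\textit{Step~1: Reduction to one equation.}
Let $A=b^2\diag(t,1,\dots,1)$ with $b,t>0$, so that $E_A=\Omega(b\sqrt t,b)$, and abbreviate
$$
u:=\frac1{t+s},\qquad v:=\frac1{1+s}.
$$
Replacing $s$ by $b^2s$ in \eqref{pi} gives $p_1(A)=\kappa b^{-n}f(t)$ and $p_2(A)=\dots=p_n(A)=\kappa b^{-n}g(t)$, where
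\begin{align*}
f(t)&:=\int_0^\infty\big(3q_1u^2+(n-1)q_2uv\big)\,u^{\frac12}v^{\frac{n-1}2}s\,ds,\\
g(t)&:=\int_0^\infty\big(q_1uv+(n+1)q_2v^2\big)\,u^{\frac12}v^{\frac{n-1}2}s\,ds
\end{align*}
are positive and continuous on $(0,\infty)$. We look for a solution of $f(t)=g(t)$.\smallskip

\noindent\textit{Step~2: $f>g$ for small $t$.}
If $t\leq1$, then $u\geq v$, so $q_1(3u^2-uv)\geq0$ and
$$
\frac{f(t)-g(t)}{q_2}\geq(n-1)\int_0^\infty u^{\frac32}v^{\frac{n+1}2}s\,ds-(n+1)\int_0^\infty u^{\frac12}v^{\frac{n+3}2}s\,ds.
$$
As $t\downarrow0$ we have $u\uparrow1/s$. By monotone convergence the right-hand side tends to
$$
(n-1)\int_0^\infty s^{-\frac12}v^{\frac{n+1}2}\,ds-(n+1)\int_0^\infty s^{\frac12}v^{\frac{n+3}2}\,ds
=(n-2)\int_0^\infty s^{-\frac12}v^{\frac{n+1}2}\,ds>0,
$$
where the second integral was integrated by parts.\smallskip

\noindent\textit{Step~3: $f<g$ for large $t$.}
If $t\geq1$, then $u\leq v\leq tu\leq1$. Using also $sv\leq1$ and $v^{\frac{n-1}2}\leq v$, we get
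$$
\sqrt t\,f(t)\leq\big(3q_1+(n-1)q_2\big)\int_0^\infty uv\,ds,\qquad
\sqrt t\,g(t)\geq(n+1)q_2\int_0^\infty v^{\frac{n+4}2}s\,ds.
$$
The first bound tends to $0$ as $t\to\infty$, by dominated convergence, while the second is a positive constant.\smallskip

\noindent\textit{Step~4: Conclusion.}
For $t=1$ we have $u=v$, so $f(1)-g(1)$ is a positive multiple of $q_1-q_2=-2\alpha/(n-2)$. By Steps~2 and~3 and the intermediate value theorem, the equation $f(t)=g(t)$ has a solution $t>0$, with $t<1$ if $\alpha>0$, $t=1$ if $\alpha=0$, and $t>1$ if $\alpha<0$. Choose
$$
b:=(\kappa f(t))^{1/n},\qquad a:=b\sqrt t.
$$
Then $p_i(A)=1$ for every $i$. By Proposition~\ref{key}, the measure $\mu_\alpha:=\nu_A$ satisfies \eqref{EL1}--\eqref{EL2}, and by Proposition~\ref{suff} it is the unique minimiser of $I_\alpha$. Integrating \eqref{EL1} with respect to $\mu_\alpha$ gives the value of $C_\alpha$.
\end{proof}

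\end{document}
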